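\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tm}{T_{\min}}

\begin{document}

\title{Limitations on quantum search under correlated phase errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a slowly drifting oracle phase can harm quantum search far less than either a constant or an uncorrelated error of the same size. For weak Gaussian phase errors made of any mixture of exponentially relaxing components, we determine up to constant factors the least time in which any algorithm can search $N$ items without the inverse oracle. For errors of size $\sigma$ and correlation time $t_c$ this time is of order $\sqrt N+N\sigma^2/t_c+\min\{N\sigma,(N^2\sigma^2t_c)^{1/3}\}$. It is attained by a new iteration, which can be polynomially faster than restarting Grover's algorithm at the dephasing time. For all nonnegatively correlated stationary Gaussian errors, search in time $O(\sqrt N)$ is possible if and only if the phase error accumulated in $\sqrt N$ calls has bounded variance.
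\end{abstract}

\maketitle

\section{Introduction}

Grover's algorithm finds one marked item among $N$ with $O(\sqrt N)$ calls to an oracle that inverts its phase \cite{grover}, and no algorithm needs fewer \cite{bbbv}. The calls must add up coherently, so small phase errors matter in a large database. Long, Li, Zhang and Tu \cite{long} found that a constant phase mismatch $\delta$ confines Grover's iteration to databases of size $O(1/\delta^2)$. They also simulated errors that are drawn afresh at each step.

Both kinds of error are now well understood. For independent errors of size $\sigma$, Shenvi, Brown and Whaley \cite{sbw} found the size limit $O(1/\sigma^4)$, and a cost of order $N\sigma^2$ beyond it if the algorithm is restarted at the dephasing time. Lower bounds against all algorithms were proved for several oracles with independent faults \cite{rs,temme,rosmanis}, including faults with a time-dependent rate \cite{ars}. Constant errors can be compensated when the inverse of the faulty oracle is available \cite{rg,tulsi1}. Following work of Tang and Wright on the role of inverses \cite{tw}, Allen, Caro, Chen, Gur and Lowe \cite{allen} recently proved that without the inverse, an unknown constant phase in $[\pi-\delta,\pi+\delta]$ forces $\Omega(N\delta)$ calls. They also gave an algorithm with $O(\sqrt N\log N)$ calls that uses the inverse.

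These results concern correlation time zero and correlation time infinity. A real phase drifts, and lies between the two. Noise with memory has been studied for Grover's own iteration \cite{mandal}, but to our knowledge the optimal cost of search with a drifting phase was not known.

In this paper we find that cost. We prove a lower bound that holds for every algorithm and every Gaussian error process, and we construct an algorithm that meets it for all mixtures of exponentially relaxing errors. This class includes constant errors, independent errors and $1/f$-type noise. The answer is not monotonic in the correlation time. For example, let $\sigma=(\ln N)^{-1/2}$. Constant errors and independent errors then both require a time that is linear in $N$ up to logarithms, whereas errors of the same size with correlation time $\sigma N^{1/4}$ allow search in time $\Theta(\sigma N^{3/4})$.

Section II describes the error model and derives the lower bound. The algorithm is analysed in Sec.~III. In Sec.~IV we evaluate the bounds and obtain the limit on the size of the database. Section V treats an oracle that can also be run backwards, and Sec.~VI is a summary.

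\section{Effects of correlated phase errors}

Let $\tau\in\{1,\dots,N\}$ be the marked item. The oracle acts on an index register and a control qubit. At the $t$th call it applies
\begin{equation}
O_t=I+(z_t-1)\Pi_\tau,\qquad z_t=e^{i(\pi+\delta_t)},\qquad \Pi_\tau=\ket{\tau,1}\bra{\tau,1}.
\label{oracle}
\end{equation}
Between calls, an algorithm may apply any operation that does not depend on $\tau$ or on the $\delta_t$, with any number of ancillas. It may leave a call unused by setting the control to $0$, but the call is still counted. The number of calls is therefore the running time in units of one call. Let $\Tm$ be the least number of calls with which a uniformly random $\tau$ can be found with probability at least $2/3$.

The errors $\delta_t$ form a stationary Gaussian process, independent of $\tau$, with mean zero and covariance $C(k)=\E\,\delta_t\delta_{t+k}\ge0$. The algorithm may know $C$. We put
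\begin{equation}
\sigma^2=C(0),\qquad a^2=\tfrac12\E(\delta_{t+1}-\delta_t)^2=C(0)-C(1),\qquad
V(T)=\E\Big(\sum_{t=1}^T\delta_t\Big)^2,\qquad b(T)=\frac{\sqrt{V(T)}}{T}.
\end{equation}
Thus $a$ is the jitter from one call to the next, and $b(T)$ is the size of the error averaged over $T$ calls. Because $C\ge0$, the function $V$ is nondecreasing, $V(T)\ge T\sigma^2$, and $a\le\sigma$. The triangle inequality gives $b(nT)\le b(T)\le\sigma$ for positive integers $n$. Let ${\bf C}_T$ be the covariance matrix of $\delta_1,\dots,\delta_T$. The white noise floor $\lambda$ is the largest number such that ${\bf C}_T-\lambda I$ is positive semidefinite for all $T$. Finally, define
\begin{equation}
D=\min\{\,T\in\mathbb N:\ T\ge\sqrt N\ \text{ and }\ T\ge N\,b(T)\,\}.
\label{D}
\end{equation}

We will prove the following. \emph{There are absolute constants $c_1,c_2,N_0>0$ such that, for $N\ge N_0$ and $\sigma^2\le1/\ln N$,}
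\begin{equation}
c_1\,(D+N\lambda)\ \le\ \Tm\ \le\ c_2\,(D+Na^2).
\label{main}
\end{equation}

The two sides agree for \emph{relaxation noise}, by which we mean
\begin{equation}
C(k)=\int_{[0,1]}\rho^{|k|}\,dw(\rho)
\label{relax}
\end{equation}
for a finite positive measure $w$. Here $\rho=0$ is an independent error (with $0^0=1$) and $\rho=1$ is a constant error. For $\rho<1$ the covariance $\rho^{|k|}$ has spectral density $(1-\rho^2)/|1-\rho e^{i\omega}|^2\ge(1-\rho)/2$. Since $a^2=\int(1-\rho)\,dw$, it follows that $\lambda\ge a^2/2$. Writing $\asymp$ for equality up to absolute constant factors, we have
\begin{equation}
\Tm\asymp D+Na^2\qquad\text{for all relaxation noise with }\sigma^2\le1/\ln N.
\label{tight}
\end{equation}

The rest of this section proves the lower bound in (\ref{main}). By deferring measurements, we may take the final state of an algorithm with $T$ calls to be
\begin{equation}
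\ket{\Psi_\tau(z)}=U_TO_T\cdots U_1O_1U_0\ket{\rm in},
\end{equation}
with unitary $U_t$, followed by a projective measurement $\{P_\tau\}$. This vector is affine in each $z_t$, so it is defined for all complex $z=(z_1,\dots,z_T)$. Let $\ket\Psi$ be its value when all $z_t=1$, which does not depend on $\tau$. Put
\begin{equation}
h_\tau(z)=1-{\rm Re}\,\langle\Psi|\Psi_\tau(z)\rangle,\qquad
\Delta=\frac1N\sum_\tau\E\|\Psi_\tau-\Psi\|^2=\frac2N\sum_\tau\E\,h_\tau .
\end{equation}
Since $\sum_\tau\|P_\tau\Psi\|^2\le1$, the triangle inequality bounds the success probability $P$ by
\begin{equation}
\sqrt P\le N^{-1/2}+\sqrt\Delta .
\label{PDelta}
\end{equation}

Let $u_t$ be $\Pi_\tau$ applied to the state just before call $t$ in the run with all $z_t=1$, and let $q_\tau=\sum_t\|u_t\|^2$. The projectors $\Pi_\tau$ are mutually orthogonal, so $\sum_\tau q_\tau\le T$. Replacing the calls by the identity one at a time \cite{bbbv} gives $\|\Psi_\tau-\Psi\|\le2\sum_t\|u_t\|\le2\sqrt{Tq_\tau}$, and hence
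\begin{equation}
\Delta\le4T^2/N .
\label{hybrid}
\end{equation}

Next consider a fictitious absorbing oracle, for which $|z_t|\le r<1$ for all $t$. Let $u_t'$ be $\Pi_\tau$ applied to the state just before call $t$ in this run, and let $q'=\sum_t\|u'_t\|^2$. Call $t$ changes the overlap of the two runs by $(z_t-1)\langle u_t|u_t'\rangle$. Therefore $0\le h_\tau\le2\sqrt{q_\tau q'}$. The same call lowers the squared norm by $(1-|z_t|^2)\|u'_t\|^2$. Since $\|\Psi_\tau\|^2\ge2\,{\rm Re}\langle\Psi|\Psi_\tau\rangle-1=1-2h_\tau$, we get $(1-r^2)q'\le2h_\tau$. Eliminating $q'$,
\begin{equation}
h_\tau(z)\le\frac{8q_\tau}{1-r^2}\qquad\text{whenever all }|z_t|\le r .
\label{absorb}
\end{equation}
Comparison with the run that has no marked item is also the method of Refs.~\cite{rs,temme}. We now reduce the true oracle to an absorbing one in two different ways.

First suppose $\lambda>0$. In distribution, $\delta_t=\sqrt\lambda\,\xi_t+\zeta_t$, where the $\xi_t$ are independent standard Gaussians and $\zeta$ is independent of them. Such splittings of correlated dephasing are also used in quantum metrology \cite{metro}. Fix $\zeta$. Averaging $h_\tau$ over the $\xi_t$ replaces each $z_t$ by its mean $-e^{i\zeta_t-\lambda/2}$. Equation (\ref{absorb}) then gives
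\begin{equation}
\Delta\le\frac{16\,T}{N(1-e^{-\lambda})} .
\label{white}
\end{equation}

The second reduction extracts the part of the error that keeps one sign throughout the run. Let
\begin{equation}
b_*^2=\min\Big\{p^{\sf T}{\bf C}_T\,p:\ p_t\ge0,\ \sum_tp_t=1\Big\},
\end{equation}
let $p$ be a minimizer, and suppose $b_*>0$. Moving $p$ towards the $t$th vertex of the simplex cannot lower the quadratic form, so $({\bf C}_Tp)_t\ge b_*^2$ for every $t$. The variable $\xi=\sum_tp_t\delta_t/b_*$ is a standard Gaussian, and
\begin{equation}
\delta_t=m_t\,\xi+\zeta_t,\qquad m_t=\E\,\delta_t\xi=({\bf C}_Tp)_t/b_*\ge b_* .
\end{equation}
The new remainder $\zeta$ is uncorrelated with $\xi$, and hence independent of it. Fix $\zeta$. As a function of $\xi$, the overlap $\langle\Psi|\Psi_\tau\rangle$ is a finite linear combination of exponentials $e^{i\omega\xi}$. Each frequency $\omega$ is a sum of some of the $m_t$, so $\omega\ge0$. As in Ref.~\cite{allen}, positivity of the frequencies is the point at which the absence of the inverse oracle is used. For $\omega\ge0$,
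\begin{equation}
\int_{-\infty}^\infty\frac{e^{i\omega\xi}\,d\xi}{\pi(1+\xi^2)}=e^{-\omega}.
\end{equation}
Averaging $h_\tau$ over a \emph{Cauchy} distributed $\xi$ thus amounts to setting $\xi=i$, a device familiar from disordered solids \cite{lloyd}. At $\xi=i$ we have $|z_t|=e^{-m_t}\le e^{-b_*}$, so (\ref{absorb}) applies. Now $h_\tau\ge0$ for real $\xi$, and the standard Gaussian density is everywhere at most $\sqrt{2\pi/e}<1.53$ times the Cauchy density. We conclude that
\begin{equation}
\Delta\le\frac{25\,T}{N(1-e^{-2b_*})} .
\label{drift}
\end{equation}
The derivation of (\ref{drift}) holds for any jointly Gaussian errors, stationary or not.

It remains to compare $b_*$ with $b(T)$. Let $\bar p$ be the average of the $2T$ translates of $p$ by $0,1,\dots,2T-1$ steps. By stationarity and convexity, the quadratic form at $\bar p$ is at most $b_*^2$. We have $\bar p_t\ge0$ for all $t$, and $\bar p_t=1/(2T)$ for $T<t\le2T$. Since $C\ge0$, the quadratic form at $\bar p$ is at least $V(T)/(4T^2)$. Hence $2b_*\ge b(T)$.

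Now let $N\ge100$, $\sigma\le1$ and $P\ge2/3$. Then $\Delta\ge1/2$ by (\ref{PDelta}). Using $1-e^{-x}\ge x/2$ on $[0,1]$, Eqs.~(\ref{hybrid}), (\ref{white}) and (\ref{drift}) give
\begin{equation}
T\ge\sqrt{N/8},\qquad T\ge N\lambda/64,\qquad T\ge N\,b(T)/100 .
\end{equation}
As $b(100T)\le b(T)$, the integer $100T$ satisfies both conditions in (\ref{D}). Therefore \emph{every search algorithm needs at least $\max\{D/100,\,N\lambda/64\}$ calls}, which is the left half of (\ref{main}). Faults in the other gates that are independent of $\tau$ and of the $\delta_t$ can be counted as part of the algorithm, so the bound covers them too.

\section{Averaging of the phase errors}

The lower bound involves only the error averaged over the whole run, and this can be much smaller than $\sigma$. To profit from it, an algorithm must stay coherent far beyond the usual dephasing time. We store the marked amplitude in the control state $\ket0$, on which the oracle does not act, and couple it to $\ket1$ through a small angle $\alpha$. This slows the search by a factor of order $\alpha$, but it slows the accumulation of phase error by a factor of order $\alpha^2$.

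Let $\ket s$ be the uniform superposition of the $N$ items, and let $\sin\beta=N^{-1/2}$. Choose an integer $L\ge2\sqrt N$ and put
\begin{equation}
\alpha=\frac{\pi\sqrt N}{2L}\le\frac\pi4,\qquad g=\alpha\sin\beta=\frac{\pi}{2L},\qquad
R=\exp\big[i\alpha\,(I-\ket s\bra s)\otimes\sigma_x\big],
\end{equation}
where the Pauli matrix $\sigma_x$ acts on the control qubit. The algorithm starts in $\ket{s,1}$. One iteration has three steps: (1) prepare a further qubit in $\ket+$; (2) conditioned on this qubit being $1$, apply $RO_tR$, which takes one oracle call; (3) measure the further qubit in the basis $\ket\pm$. After $L$ iterations the index register is measured.

We count only the runs in which every outcome in step (3) is $+$. In these runs iteration $t$ applies the contraction
\begin{equation}
K_t=\tfrac12\,(I+RO_tR).
\end{equation}
With $\psi_0=\ket{s,1}$ and $\psi_t=K_t\psi_{t-1}$, the success probability is at least $\E|\langle\tau,0|\psi_L\rangle|^2$. The ingredients have precedents. Tulsi \cite{tulsi2} regulated a search with an ancilla rotated through an adjustable angle. Steps (1)--(3) form a linear combination of unitaries \cite{cw}, and they make the state follow a moving eigenvector, as in search by measurement \cite{childs}.

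Let $x_t$ be $\delta_t$ clipped to the interval $[-\pi/2,\pi/2]$. We analyse the algorithm with $x_t$ in place of $\delta_t$. This changes the success probability by at most
\begin{equation}
\Pr\big[\,|\delta_t|>\pi/2\text{ for some }t\le L\,\big]\le2L\,e^{-\pi^2/(8\sigma^2)} .
\label{tail}
\end{equation}

Let $\ket r$ be the uniform superposition of the unmarked items. The state stays in the four-dimensional space ${\rm span}\{\ket r,\ket\tau\}\otimes\mathbb C^2$, and all operators below are restricted to it. We first study the simpler iteration
\begin{equation}
K_t^0=\tfrac12\,(I+R_0O_tR_0),\qquad R_0=\exp\big[i\alpha\ket\tau\bra\tau\otimes\sigma_x\big],
\end{equation}
and show that it preserves the stored amplitude $\ket{\tau,0}$. On the $\ket r$ block $K^0_t$ is the identity. On the $\ket\tau$ block it equals $[I+S(x_t)]/2$, where
\begin{align}
S(x)&=e^{i\alpha\sigma_x}\,{\rm diag}(1,-e^{ix})\,e^{i\alpha\sigma_x}\nonumber\\
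&=e^{ix/2}\Big[\cos\frac x2\;\sigma_z+\sin\frac x2\,\sin2\alpha\;\sigma_x-i\sin\frac x2\,\cos2\alpha\Big].
\end{align}
Define angles $\gamma,\vartheta\in(-\pi/2,\pi/2)$ and a phase $\eta$ by
\begin{equation}
\sin\gamma=\sin\frac x2\,\cos2\alpha,\qquad\tan\vartheta=\tan\frac x2\,\sin2\alpha,\qquad\eta=\frac x2-\gamma .
\end{equation}
Then $S(x)$ has the real eigenvectors $v=(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and $v^\perp=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$, with eigenvalues $e^{i\eta}$ and $-e^{i(x/2+\gamma)}$. For $|x|\le\pi/2$ we have $|\gamma|\le|x|/2$, so the corresponding eigenvalues of $(I+S)/2$ satisfy
\begin{equation}
\mu=e^{i\eta/2}\cos\frac\eta2,\qquad|\mu^\perp|\le\frac1{\sqrt2}.
\label{mu}
\end{equation}
In the same range, $\cos\vartheta\ge(1+\sin^22\alpha)^{-1/2}\ge\cos2\alpha$. Differentiation gives
\begin{equation}
0\le\frac{d\vartheta}{dx}=\frac{\sin2\alpha\,\cos^2\vartheta}{2\cos^2(x/2)}\le2\alpha,\qquad
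0\le\frac{d\eta}{dx}=\frac{1-\cos2\alpha\,\cos\vartheta}{2}\le2\alpha^2 .
\label{lip}
\end{equation}

Take any $n\le L$ consecutive calls and relabel their errors $x_1,\dots,x_n$. Let $\chi_t$ be the vector obtained from $\ket0$ after the first $t$ of them. For convenience set $x_0=x_{n+1}=0$. At $x=0$ we have $v=\ket0$, $v^\perp=\ket1$ and $\mu=1$. A subscript $t$ on $v$, $\vartheta$, $\eta$ or $\mu$ denotes the value at $x_t$. Write $\chi_{t-1}=c_tv_t+f_tv_t^\perp$ for $1\le t\le n+1$, and put $(c_0,f_0)=(1,0)$. With $\omega_t=(\vartheta_{t+1}-\vartheta_t)/2$, we have for $0\le t\le n$
\begin{equation}
c_{t+1}=\mu_tc_t\cos\omega_t+\mu_t^\perp f_t\sin\omega_t,\qquad
f_{t+1}=-\mu_tc_t\sin\omega_t+\mu_t^\perp f_t\cos\omega_t .
\label{rec}
\end{equation}
By (\ref{lip}),
\begin{equation}
\sum_{t=0}^n\omega_t^2\le\alpha^2J,\qquad J=\sum_{t=0}^n(x_{t+1}-x_t)^2 .
\end{equation}

Step $t$ lowers the squared norm by at least $(1-|\mu_t^\perp|^2)|f_t|^2\ge|\mu_t^\perp f_t|^2$. The total loss is at most $1$, so
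\begin{equation}
\sum_t|\mu_t^\perp f_t|^2\le1 .
\end{equation}
This inequality is the purpose of the measurement in step (3): it makes the jumps of the phase add in quadrature. The first equation in (\ref{rec}) gives $|c_{t+1}-\mu_tc_t|\le\omega_t^2/2+|\omega_t||\mu_t^\perp f_t|$. The second gives $|f_{t+1}|\le|\omega_t|+|f_t|/\sqrt2$. Iterating both and applying the Cauchy--Schwarz inequality,
\begin{equation}
\Big|c_{n+1}-\prod_{t=1}^n\mu_t\Big|\le\frac{\alpha^2J}2+\alpha\sqrt J,\qquad|f_{n+1}|\le\alpha\sqrt{2J}.
\end{equation}
From (\ref{mu}) we also have $|\prod_t\mu_t-1|\le\frac12|\sum_t\eta_t|+\frac18\sum_t\eta_t^2$. Since $\chi_n=c_{n+1}\ket0+f_{n+1}\ket1$, we obtain for every error sequence
\begin{equation}
\big\|\chi_n-\ket0\big\|\le3\alpha\sqrt J+\frac12\Big|\sum_{t=1}^n\eta_t\Big|+\frac18\sum_{t=1}^n\eta_t^2 .
\label{memory}
\end{equation}
Here we used $\alpha^2J/2+(1+\sqrt2)\alpha\sqrt J\le3\alpha\sqrt J$ for $\alpha\sqrt J\le1$. For $\alpha\sqrt J>1$ the inequality is trivial, because its left side is at most $2$.

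We now average (\ref{memory}) over the errors. Clipping does not increase differences, and the two end terms of $J$ are at most $\pi^2/4$ each. Thus $\E J\le2La^2+5$. By (\ref{lip}), $\eta_t$ is an odd function of $\delta_t$ with Lipschitz constant at most $2\alpha^2$. It therefore has mean zero, and $\E\eta_t^2\le4\alpha^4\sigma^2$. Let $\hat\eta_k$ be its coefficients in the orthonormal Hermite polynomials of $\delta_t/\sigma$, and let $\rho=C(t-t')/\sigma^2\in[0,1]$. Mehler's formula gives
\begin{equation}
\E\,\eta_t\eta_{t'}=\sum_{k\ge1}\hat\eta_k^2\rho^k\le\rho\,\E\eta_t^2\le4\alpha^4C(t-t').
\end{equation}
Hence both $\E(\sum_t\eta_t)^2$ and $\E\sum_t\eta_t^2$ are at most $4\alpha^4V(L)$. The last two terms of (\ref{memory}) have total mean at most $\alpha^2\sqrt{V(L)}+\alpha^4V(L)/2$. It follows that
\begin{equation}
\E\big\|\chi_n-\ket0\big\|\le\epsilon:=3\alpha\sqrt{2La^2+5}+2\alpha^2\sqrt{V(L)},
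\label{eps}
\end{equation}
the case $\alpha^2\sqrt{V(L)}>2$ being again trivial.

We return to the true iteration. Let
\begin{equation}
A=(I-\ket s\bra s)\otimes\sigma_x,\qquad A_0=\ket\tau\bra\tau\otimes\sigma_x,\qquad
Y=(\ket\tau\bra r+\ket r\bra\tau)\otimes\sigma_x .
\end{equation}
Substituting $\ket s=\sin\beta\ket\tau+\cos\beta\ket r$, we find $\|A-A_0\|=\sin\beta$ and $\|A-A_0+Y\sin\beta\|=2\sin\beta\sin(\beta/2)\le\beta\sin\beta$. The identity
\begin{equation}
R-R_0=i\alpha\int_0^1e^{i\alpha yA}(A-A_0)\,e^{i\alpha(1-y)A_0}\,dy
\end{equation}
then gives $\|R-R_0\|\le g$ and $\|R-R_0+igY\|\le g(\alpha+\beta)$.

Put $F_t=K_t-K_t^0$, so that $2F_t=(R-R_0)O_tR+R_0O_t(R-R_0)$. Consider the plane $\mathcal S={\rm span}\{\ket{r,1},\ket{\tau,0}\}$. The oracle is the identity on $\mathcal S$, and $Y$ exchanges the two basis vectors of $\mathcal S$. Since $\|R-I\|\le\alpha$ and $\|R_0-I\|\le\alpha$, we obtain
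\begin{equation}
\|F_t\|\le g,\qquad\|(F_t+igY)\phi\|\le g(2\alpha+\beta)\quad\text{for unit vectors }\phi\in\mathcal S .
\label{F}
\end{equation}

We compare $\psi_t$ with the ideal rotation
\begin{equation}
\phi_t=e^{-igtY}\ket{r,1}=\cos(gt)\ket{r,1}-i\sin(gt)\ket{\tau,0},
\end{equation}
which ends at $\phi_L=-i\ket{\tau,0}$. Let $M_{tj}=K_t^0\cdots K_{j+1}^0$, with $M_{tt}=I$. This contraction fixes $\ket{r,1}$, and its action on $\ket{\tau,0}$ is controlled by (\ref{eps}). Therefore $\E\|(M_{tj}-I)\phi\|\le\epsilon$ for every fixed unit vector $\phi\in\mathcal S$. From $\psi_t=M_{t0}\psi_0+\sum_{j=1}^tM_{tj}F_j\psi_{j-1}$ we get the exact identity
\begin{align}
\psi_t-\phi_t=M_{t0}(\psi_0-\phi_0)+\sum_{j=1}^t\Big[&M_{tj}F_j(\psi_{j-1}-\phi_{j-1})+M_{tj}(F_j+igY)\phi_{j-1}\nonumber\\
&-ig(M_{tj}-I)Y\phi_{j-1}-(\phi_j-\phi_{j-1}+igY\phi_{j-1})\Big].
\end{align}
Let $d_t=\E\|\psi_t-\phi_t\|$, so that $d_0\le\beta$. The four terms in the bracket have mean norms at most $gd_{j-1}$, $g(2\alpha+\beta)$, $g\epsilon$ and $g^2/2$, respectively. Since $gt\le\pi/2$ and $g\le\alpha$,
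\begin{equation}
d_t\le\beta+\frac\pi2(3\alpha+\beta+\epsilon)+g\sum_{j=0}^{t-1}d_j .
\end{equation}
By induction on $t$, this implies $d_L\le e^{\pi/2}\,[\beta+\frac\pi2(3\alpha+\beta+\epsilon)]$.

We have $|\langle\tau,0|\psi_L\rangle|^2\ge1-2\|\psi_L-\phi_L\|$. Inserting the values of $\alpha$ and $\epsilon$, and adding (\ref{tail}), we find for every $\tau$
\begin{equation}
1-P\le c_3\left[\frac1{\sqrt N}+\frac{\sqrt N}L+\sqrt{\frac{Na^2}L}+\frac{N\,b(L)}L\right]+2L\,e^{-\pi^2/(8\sigma^2)},
\label{fail}
\end{equation}
where $c_3$ is an absolute constant.

Take $L$ to be the least multiple of $D$ that is at least $\kappa(D+Na^2)$, where $\kappa\ge2$ is a constant. Then $Nb(L)\le Nb(D)\le D$, and the bracket in (\ref{fail}) is at most $N^{-1/2}+2/\kappa+\kappa^{-1/2}$. If $\sigma^2\le1/\ln N\le1$, then $D\le N$ and $L\le(\kappa+1)(D+Na^2)\le2(\kappa+1)N$. The last term of (\ref{fail}) is then at most $4(\kappa+1)N^{1-\pi^2/8}$, which tends to zero. Choosing first $\kappa$ and then $N_0$ large makes $1-P$ smaller than any prescribed constant. Thus \emph{a single run of $O(D+Na^2)$ iterations finds the marked item}. This completes the proof of (\ref{main}) and (\ref{tight}).

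\section{Size of the database}

We now evaluate (\ref{tight}) for three error models, always with $\sigma^2\le1/\ln N$.

In the first model the error is the sum of an unknown constant of variance $\sigma_0^2$ and independent errors of variance $\sigma_1^2$. This is the mixed model of Ref.~\cite{long}, with the constant now unknown. Here $a=\sigma_1$ and $b(T)^2=\sigma_0^2+\sigma_1^2/T$, so $D\asymp\sqrt N+N\sigma_0+(N\sigma_1)^{2/3}$. The last term is the geometric mean of $\sqrt N$, $\sqrt N$ and $N\sigma_1^2$. Hence
\begin{equation}
\Tm\asymp\sqrt N+N\sigma_0+N\sigma_1^2 .
\end{equation}
This agrees with the scalings known for the two extreme cases \cite{long,sbw,allen}.

In the second model $C(k)=\sigma^2e^{-|k|/t_c}$ with $t_c\ge1$. Then $a^2\asymp\sigma^2/t_c$ and $b(T)^2\asymp\sigma^2\min\{1,t_c/T\}$. We obtain
\begin{equation}
\Tm\asymp\sqrt N+\frac{N\sigma^2}{t_c}+\min\big\{N\sigma,\ (N^2\sigma^2t_c)^{1/3}\big\}.
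\label{OU}
\end{equation}
The term proportional to $N^{2/3}$ has no counterpart for constant or independent errors. For $\sigma\ge N^{-1/4}$, the cost falls from $N\sigma^2$ at $t_c=1$ to a minimum of order $\sigma N^{3/4}$ at $t_c\asymp\sigma N^{1/4}$. It then rises to $N\sigma$.

Compare this with restarting at the dephasing time $t_\phi$, the first time at which $V$ reaches $1$. By (\ref{PDelta}) and (\ref{hybrid}), a run of $t_\phi$ calls succeeds with probability $O(t_\phi^2/N)$, so this strategy needs $\Omega(N/t_\phi)$ calls. For $\sigma=N^{-1/4}$ and $t_c=N^{1/4}$ it needs $\Omega(N^{3/4})$ calls, while a bound based on the white noise floor alone gives only $\Omega(N^{1/2})$. Equation (\ref{OU}) shows that the true cost is $\Theta(N^{7/12})$. For $\sigma=(\ln N)^{-1/2}$ and $t_c=\sigma N^{1/4}$, restarting needs $\Omega(\sigma N)$ calls, and the true cost is $\Theta(\sigma N^{3/4})$.

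In the third model $C(k)=\sigma^2(1+|k|)^{-\nu}$ with a fixed $0<\nu<1$, which is $1/f^{1-\nu}$ noise. It has the form (\ref{relax}), because $(1+|k|)^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty e^{-y|k|}y^{\nu-1}e^{-y}dy$. With constants depending on $\nu$, we have $a\asymp\sigma$ and $b(T)\asymp\sigma T^{-\nu/2}$. Therefore
\begin{equation}
\Tm\asymp\sqrt N+(N\sigma)^{2/(2+\nu)}+N\sigma^2 .
\label{power}
\end{equation}

The largest database that can be searched at Grover's speed follows from (\ref{main}) for every covariance $C\ge0$, without assuming (\ref{relax}). Let $T_0=\lceil\sqrt N\rceil$, and suppose first that $V(T_0)=O(1)$. Then $Nb(T_0)=O(T_0)$, so a bounded multiple of $T_0$ satisfies (\ref{D}). Also $a^2\le\sigma^2\le V(T_0)/T_0$. Hence $\Tm=O(\sqrt N)$. Conversely, if $\Tm=O(\sqrt N)$ then $D=O(\sqrt N)$, and $V(T_0)\le V(D)\le D^4/N^2=O(1)$.

We conclude that \emph{a database can be searched in $O(\sqrt N)$ calls if and only if the phase error accumulated in $\sqrt N$ calls has bounded variance}. For a constant error this is the limit $N=O(\sigma^{-2})$ of Ref.~\cite{long}. For errors with $t_c\le1/\sigma$ in the second model it is $N=O(\sigma^{-4}t_c^{-2})$, and in the third model it is $N=O(\sigma^{-4/(2-\nu)})$.

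\section{Imperfect inverse oracle}

Suppose that at call $t$ the algorithm may apply either $O_t$ or $O_t^{-1}$, possibly under quantum control. Let $\Tm^\pm$ be the resulting cost. We show that for $N\ge100$ and $\sigma\le1/100$,
\begin{equation}
\Omega(\sqrt N+N\lambda)\le\Tm^\pm\le O(\sqrt N+Na^2).
\label{inverse}
\end{equation}

The lower bound is proved as before. The final state is affine in the real and imaginary parts of each $z_t$, and $z_t$ and $\bar z_t$ have the same modulus. The derivations of (\ref{hybrid}), (\ref{absorb}) and (\ref{white}) therefore remain valid. Only (\ref{drift}) is lost.

For the upper bound we use a spin echo \cite{hahn}. Let $\ell$ be the largest even integer with $\ell\le\sqrt N/2$ and $\ell a^2\le2\times10^{-4}$. Then $\ell\ge2$ and $N/\ell=O(\sqrt N+Na^2)$. A run consists of $\ell$ ordinary Grover iterations, grouped in consecutive pairs. Each pair uses the oracle once and its inverse once, in an independent random order.

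In the basis $\ket r,\ket\tau$, iteration $t$ is ${\rm diag}(1,e^{\pm i\delta_t})$ followed by a rotation through $2\beta$. Let $\Phi_t$ be the sum of the first $t$ signed errors, and pass to the frame given by ${\rm diag}(1,e^{i\Phi_t})$. In this frame iteration $t$ differs from the ideal rotation by at most $2\beta|\Phi_t|$ in norm. Since $(2\ell+1)\beta\le\pi/2$, the final amplitude of $\ket\tau$ has modulus at least
\begin{equation}
\sin[(2\ell+1)\beta]-2\beta\sum_{t=1}^\ell|\Phi_t|\ \ge\ 2\ell\beta\Big(\frac2\pi-\frac1\ell\sum_{t=1}^\ell|\Phi_t|\Big).
\end{equation}
For fixed errors, the mean of $\ell^{-1}\sum_t|\Phi_t|$ over the random orders is at most
\begin{equation}
W=\Big[\sum_{j=1}^{\ell/2}(\delta_{2j}-\delta_{2j-1})^2\Big]^{1/2}+\frac1\ell\sum_{t=1}^\ell|\delta_t|,
\qquad\text{and}\qquad\E W\le a\sqrt\ell+\sigma<0.0242 .
\end{equation}

After the run we measure the index and test the result with one more call, preparing the control in $\ket+$ and accepting on the outcome $-$. An unmarked item is never accepted. The marked item is accepted with probability $\cos^2(\delta/2)$, where $\delta$ is the error of that call. Call a run good if $W\le1/4$ and $|\delta|\le\pi/2$. By the Markov and Chebyshev inequalities, a run is good with probability at least $0.9$. A good run finds and accepts $\tau$ with probability at least $\frac12[2\ell\beta(\frac2\pi-\frac14)]^2\ge\ell^2/(4N)$.

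Perform $\lceil24N/\ell^2\rceil$ runs. By Markov's inequality, at least half of them are good with probability at least $0.8$. For fixed errors the runs are independent, so the success probability is at least $0.8(1-e^{-3})>2/3$. The number of calls is $O(N/\ell)$, which proves (\ref{inverse}).

For relaxation noise we thus have $\Tm^\pm\asymp\sqrt N+Na^2$. \emph{The inverse oracle replaces the drift term $D$ by $\sqrt N$ and leaves the jitter term unchanged.}

\section{Summary}

We have determined the optimal time for quantum search with weak Gaussian relaxation noise in the oracle phase. It is of order $D+Na^2$, and so it depends on the errors only through their average over the run and their jitter between successive calls. The familiar limits for constant and independent errors are its two end points. Between them lie the new laws (\ref{OU}) and (\ref{power}), which are attained by storing the marked amplitude in a level that the oracle does not touch.

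The algorithm assumes that the gates other than the oracle are exact and that $\sigma^2\le1/\ln N$, and we have not optimized the constants. Errors in the Walsh--Hadamard transformation, also studied in Ref.~\cite{long}, are covered only by the lower bound. For smooth errors with $\lambda\ll a^2$, the two sides of (\ref{main}) still agree when $Na^2=O(D)$. Their exact cost outside that range remains open.

\end{document}
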